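\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, amsfonts, enumerate}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}
\def \P{\mathsf P}
\def \E{\mathsf E}
\def \R{\mathbb R}
\def \ud{\mathrm{d}}
\def \e{\mathrm{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cx}{\mathrm{cx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Cov}{Cov}

\title[Convex order criteria for posterior updates]{Sharp convex order criteria and sequential simulation for Bayesian posterior updates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when one belief about a parameter $\Theta$ leads to a more dispersed update of $\E[T(\Theta)\vert\mathcal F_n]$ than another, where $T$ is non-decreasing. We give a necessary and sufficient condition on the two beliefs for the updates to be ordered in convex order under every monotone experiment. The condition holds whenever the means agree and the ratio of the beliefs is unimodal. For exponential families, this removes the regularity assumptions from a recent theorem of Bayraktar and Wang, makes their comparison strict, and gives an explicit contraction factor. Conversely, we show that their comparison characterizes one-parameter exponential families. Finally, when the ratio is log-concave, we prove that the less informed observer can reproduce the entire posterior process of the better informed one by randomizing the data sequentially, even under adaptive designs. Applications include optimal stopping and bandits with non-conjugate priors.
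\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}
Let $\Theta$ be an unknown real parameter, and let $X_1,X_2,\ldots$ be observations that are independent given $\Theta$. Fix a non-decreasing function $T$ and consider the posterior statistic
\[\Pi_n^T:=\E[T(\Theta)\vert X_1,\ldots,X_n].\]
When the observations come from a one-parameter exponential family, the law of $\Pi_{n+k}^T$ given the past depends only on $n$ and on the current value $z$ of $\Pi_n^T$. Denote this law by $K_{n,k}^T(z,\cdot)$. Bayraktar and Wang~\cite[Theorem~3.1]{BW} proved that
\begin{equation}\label{main}
K_{m,k}^T(z,\cdot)\geq_{\cx}K_{n,k}^T(z,\cdot),\qquad m<n,
\end{equation}
provided that the $z$-level curve between times $m$ and $n$ stays in a rectangle on which certain moments are finite. This settled a conjecture of Ekstr\"om and Wang~\cite{EW}. It also leaves three questions. Which pairs of current beliefs can be compared in this way? For which observation models does \eqref{main} hold? Can the two posterior processes be compared as a whole, rather than one horizon at a time?

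We answer the first question by an exact criterion. Let $\alpha$ and $\beta$ be two beliefs under which $T$ has mean $z$. Theorem~\ref{thm_criterion} shows that the update from $\beta$ is larger in convex order under every monotone experiment if and only if, for each $a\geq z$, some $\lambda\in[0,1]$ satisfies
\begin{equation}\label{eq_tail}
\int_U(T-a)\,\ud\alpha\leq\lambda\int_U(T-a)\,\ud\beta\quad\text{for every upper set }U,
\end{equation}
and the mirror condition holds for $a\leq z$. The smallest such $\lambda$ is the best constant in the comparison of call payoffs with strike $a$. Theorem~\ref{thm_unimodal} verifies the criterion, with an explicit $\lambda$, whenever $\ud\alpha/\ud\beta$ is unimodal. In particular, \eqref{main} holds as soon as both sides are defined, and it is strict unless the prior has only two support points; see Theorem~\ref{thm_exp}. The convexity-preservation result \cite[Theorem~3.2]{BW} follows as well, on the whole state space.

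The second question also has an exact answer. Among identifiable models with positive densities, a shorter history always gives the more dispersed update at a matched state if and only if the model is an exponential family with a monotone natural parameter. This is Theorem~\ref{thm_converse}. Other models retain a part of the comparison: under log-concave noise, it holds along every sample path.

For the third question, Theorem~\ref{thm_sim} constructs a coupling. Suppose that $\ud\alpha/\ud\beta$ is log-concave and that the means agree. An observer with belief $\beta$ can then replace each observation $X_j$, as it arrives, by a randomized report $X_j'$ in such a way that
\begin{equation}\label{eq_sim}
\bigl(X_j',\,\E_\beta[T(\Theta)\vert X_1',\ldots,X_j']\bigr)_{j\geq1}
\ \stackrel{d}{=}\ \bigl(X_j,\Pi_j^T\bigr)_{j\geq1}\text{ under }\alpha.
\end{equation}
The experiments may be selected adaptively, and they need not belong to a common exponential family. Jensen's inequality turns this single coupling into \eqref{main} for all $k$, and into comparisons at stopping times.

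The closest earlier work is \cite{BW}, from which we take the formulation and the device of freezing the event selected by a call payoff. Remark~3.1 there points out that the proof extends to concave log-likelihood ratios and to more general future experiments. Our sufficient condition is weaker and needs no interpolation between the two beliefs. To our knowledge, the exact criterion, the contraction factor, the strictness, the converse, and the coupling are new.

A second close reference is Yu~\cite{Yu}. He shows that the value of a bandit is monotone in the relative log-concavity order for conjugate priors, for Bernoulli arms, and for normal arms when one of the two priors is normal. We use his observation that a mixture of exponential tilts is log-convex, as well as his way of mixing the two Bernoulli posteriors. Our coupling gives the bandit comparison for all one-parameter exponential families without conjugacy.

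The results are also related to classical comparison theory. Blackwell~\cite{BL} and Lehmann~\cite{Le} order experiments, and Greenshtein~\cite{G} orders sequential experiments, whereas we order beliefs and keep the experiment common. Unimodality of a density ratio is the uniform variability order of Whitt~\cite{W}. The multiplier in \eqref{eq_tail} is similar in spirit to the conditions of Quah and Strulovici~\cite{QS} for aggregating the single crossing property. Our converse may be compared with the characterization of exponential families by Borges and Pfanzagl~\cite{BP}, which is based on monotone likelihood ratios in repeated sampling.

The proofs rest on one reduction. The event selected by a call payoff has a probability that is non-decreasing in the parameter, and this probability is a mixture of indicators of upper sets. Thus \eqref{eq_tail} is sufficient, and a separation argument in the plane shows that it is necessary. For the coupling, we apply Strassen's theorem at each step and show that the resulting randomization preserves log-concavity of the ratio.

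Section~\ref{sec_tail} introduces the setting and proves the tail inequality for unimodal ratios. The main theorems are in Section~\ref{sec_main}. Section~\ref{sec_eg} contains examples and treats L\'evy observations.

\section{Problem setup and the tail inequality}\label{sec_tail}
Let $S\subseteq\R$ be a Borel set and let $T:S\to\R$ be non-decreasing. A \emph{belief} is a probability measure $\alpha$ on $S$ with $\int|T|\,\ud\alpha<\infty$, and we write $z_\alpha:=\int T\,\ud\alpha$. A set $U\subseteq S$ is \emph{upper} if $\ind_U$ is non-decreasing on $S$, and \emph{lower} if its complement is upper. The upper sets are nested. Chebyshev's covariance inequality gives
\begin{equation}\label{eq_cheb}
\int(T-a)h\,\ud\beta\leq(z_\beta-a)\int h\,\ud\beta
\end{equation}
for every belief $\beta$, every $a\in\R$, and every bounded non-increasing $h\geq0$.

An \emph{experiment} is a family of laws $P_u(\ud x)=p(u,x)\rho(\ud x)$ on $\R^d$, $u\in S$, where $\rho$ is $\sigma$-finite and $p$ is jointly Borel. Order $\R^d$ coordinatewise. We call the experiment \emph{monotone} if
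\begin{enumerate}[(M1)]
\item $p(u,x)p(v,y)\geq p(u,y)p(v,x)$ whenever $u<v$ and $x\leq y$;
\item $u\mapsto P_u(A)$ is non-decreasing for every upper Borel set $A\subseteq\R^d$.
\end{enumerate}
For $d=1$, (M1) is the monotone-likelihood-ratio property and implies (M2). Any block of conditionally independent real observations with this property is monotone: (M1) follows by multiplication, and (M2) by the quantile coupling of each coordinate. A \emph{binary} experiment has outcomes $0$ and $1$, and it is monotone when $q(u):=P_u(\{1\})$ is non-decreasing.

Fix an experiment and a belief $\alpha$. Set $\bar p_\alpha(x):=\int p(u,x)\alpha(\ud u)$ and $\bar P_\alpha:=\bar p_\alpha\rho$. By Tonelli's theorem, the set
\[G_\alpha:=\Bigl\{x:0<\bar p_\alpha(x)<\infty,\ \int|T(u)|p(u,x)\alpha(\ud u)<\infty\Bigr\}\]
has $\bar P_\alpha$-measure one. For $x\in G_\alpha$, define
\[\alpha^x(\ud u):=\frac{p(u,x)}{\bar p_\alpha(x)}\alpha(\ud u),\qquad M_\alpha(x):=\int T\,\ud\alpha^x.\]
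Let $K_\alpha$ be the law of $M_\alpha$ under $\bar P_\alpha$. It has mean $z_\alpha$. Its call and put functions are
\[C_\alpha(a):=\int(w-a)^+K_\alpha(\ud w),\qquad \check C_\alpha(a):=\int(a-w)^+K_\alpha(\ud w),\]
and they satisfy the parity relation $C_\alpha(a)-\check C_\alpha(a)=z_\alpha-a$. If $z_\alpha=z_\beta=z$, then $K_\alpha\leq_{\cx}K_\beta$ is equivalent to $C_\alpha\leq C_\beta$; see \cite[Section~3.A]{SS}. By parity, it is enough to compare calls for $a\geq z$ and puts for $a\leq z$. The substitution $(u,x,T)\mapsto(-u,-x,-T(-\,\cdot))$ preserves monotonicity, and it exchanges calls with puts and upper sets with lower sets. We refer to it as \emph{reflection}.

The first lemma reduces a comparison of calls to a comparison of tail integrals. Its first part is the frozen-event representation used in \cite{BW}.
\begin{lemma}\label{lem_frozen}
For every experiment, belief $\alpha$, and $a\in\R$,
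\begin{equation}\label{eq_max}
C_\alpha(a)=\max_{A\in\mathcal B(\R^d)}\int(T(u)-a)P_u(A)\,\alpha(\ud u).
\end{equation}
Suppose that the experiment is monotone. Then $M_\alpha$ is non-decreasing on $G_\alpha$, and an upper set attains the maximum. Moreover, if a belief $\beta$ and constants $\lambda,\varepsilon\geq0$ satisfy
\begin{equation}\label{eq_tail_eps}
\int_U(T-a)\,\ud\alpha\leq\lambda\int_U(T-a)\,\ud\beta+\varepsilon\quad\text{for every upper set }U\subseteq S,
\end{equation}
then $C_\alpha(a)\leq\lambda C_\beta(a)+\varepsilon$.
\end{lemma}
\begin{proof}
By Fubini's theorem, the integral in \eqref{eq_max} equals $\int_A(M_\alpha-a)\,\ud\bar P_\alpha$. It is maximized by $A_0:=\{x\in G_\alpha:M_\alpha(x)>a\}$, which proves \eqref{eq_max}. For $x\leq y$ in $G_\alpha$,
\begin{equation}\label{eq_mono}
\begin{split}
&\bar p_\alpha(x)\bar p_\alpha(y)\bigl(M_\alpha(y)-M_\alpha(x)\bigr)\\
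&\quad=\iint_{u<v}(T(v)-T(u))\bigl(p(u,x)p(v,y)-p(u,y)p(v,x)\bigr)\alpha(\ud u)\alpha(\ud v),
\end{split}
\end{equation}
and this is non-negative under (M1). Choose a $\sigma$-compact set $F\subseteq A_0$ with $\bar P_\alpha(A_0\setminus F)=0$. Then $A:=F+[0,\infty)^d$ is an upper Borel set and $F\subseteq A\cap G_\alpha\subseteq A_0$. Hence $A$ also attains the maximum.

By (M2), $q(u):=P_u(A)$ is non-decreasing, so $q=\int_0^1\ind_{\{q>s\}}\ud s$ is an average of indicators of upper sets. Averaging \eqref{eq_tail_eps} and applying \eqref{eq_max} to $\beta$ gives
\[C_\alpha(a)=\int(T-a)q\,\ud\alpha\leq\lambda\int(T-a)q\,\ud\beta+\varepsilon\leq\lambda C_\beta(a)+\varepsilon.\qedhere\]
\end{proof}

A function $g:S\to[0,\infty)$ is \emph{unimodal} if $g(v)\geq g(u)\wedge g(w)$ for all $u<v<w$ in $S$. It is \emph{log-concave} if $g(v)\geq g(u)^{1-\theta}g(w)^\theta$ for all such triples, where $v=(1-\theta)u+\theta w$. Log-concave functions are unimodal. With the convention $\sup\emptyset=0$, define
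\[\lambda^+(a):=1\wedge\sup\{g(u):T(u)>a\},\qquad\lambda^-(a):=1\wedge\sup\{g(u):T(u)<a\}.\]
The following tail inequality replaces the covariance inequality of \cite{BW}.
\begin{proposition}\label{prop_tail}
Let $\alpha$ and $\beta$ be beliefs such that $\alpha=g\beta$ with $g$ unimodal, and let $a\geq z_\beta$. Then \eqref{eq_tail_eps} holds with $\lambda=\lambda^+(a)$ and $\varepsilon=(z_\alpha-z_\beta)^+$.
\end{proposition}
\begin{proof}
Write $D:=\{T>a\}$ and $\Phi(E):=\int_E(T-a)(g-\lambda)\,\ud\beta$. We must show that $\Phi(U)\leq\varepsilon$ for every upper set $U$. First,
\[\Phi(S)=z_\alpha-z_\beta+(1-\lambda)(z_\beta-a)\leq\varepsilon.\]

Next we show that $\Phi(D)\leq\varepsilon$. If $\lambda<1$, then $g\leq\lambda$ on $D$ and $\Phi(D)\leq0$. If $\lambda=1$, we use the cut argument of Karlin and Novikoff~\cite{KN}. Let $\delta(s):=\alpha(T>s)-\beta(T>s)$, so that $\Phi(D)=\int_a^\infty\delta(s)\,\ud s$ and $\int_\R\delta(s)\,\ud s=z_\alpha-z_\beta$. Suppose that $\delta(s)>0$ and $s'<s$. There is a point $w$ with $T(w)>s$ and $g(w)>1$. If $g>1$ on $\{s'<T\leq s\}$, then $\delta(s')\geq\delta(s)$. Otherwise, unimodality forces $g\leq1$ on $\{T\leq s'\}$, and $\delta(s')=\int_{\{T\leq s'\}}(1-g)\,\ud\beta\geq0$. Thus either $\delta\leq0$ on $(a,\infty)$ or $\delta\geq0$ on $(-\infty,a]$. In both cases $\Phi(D)\leq\varepsilon$.

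Now let $U\supseteq D$. For $u<v$ outside $D$ and any $w\in D$, we have $g(v)\geq g(u)\wedge g(w)$. Taking the supremum over $w$ shows that $g\wedge\lambda$ is non-decreasing on $S\setminus D$; this is trivial if $D$ is empty, since then $\lambda=0$. If $g\geq\lambda$ on $U\setminus D$, the integrand of $\Phi$ is non-positive there, and $\Phi(U)\leq\Phi(D)$. If not, then $g<\lambda$ on $S\setminus U$. The integrand is then non-negative on $S\setminus U$, and $\Phi(U)\leq\Phi(S)$.

Finally, let $U\subseteq D$. If $g\leq\lambda$ on $U$, then $\Phi(U)\leq0$. Otherwise $\lambda=1$ and $g(w)>1$ for some $w\in U$. If $g$ also exceeds one at a point outside $D$, then $g>1$ on $D\setminus U$, and $\Phi(U)\leq\Phi(D)$. In the remaining case, $T>a$ wherever $g>1$. The function $h:=(1-g)^+\ind_{S\setminus U}$ is non-increasing, because $g\wedge1$ is non-decreasing to the left of $w$. Therefore,
\[\Phi(U)=\Phi(S)+\int_{S\setminus U}(T-a)(1-g)\,\ud\beta\leq\varepsilon+\int(T-a)h\,\ud\beta\leq\varepsilon,\]
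where the last step uses \eqref{eq_cheb} and $a\geq z_\beta$.
\end{proof}

We close the section with the exponential-family model, in the notation of \cite{BW}. Let $\nu$ be a $\sigma$-finite measure on $\R$ that is not carried by one point, let $B(u):=\log\int\e^{ux}\nu(\ud x)$, and let $N:=\{B<\infty\}$. The function $B$ is convex on $N$ and strictly convex on $N^\circ$. Assume that $S\subseteq N^\circ$ and that each observation has law $\e^{ux-B(u)}\nu(\ud x)$ given $\Theta=u$. Let $\mu$ be a belief under which $T$ is not a.s.\ constant. For real $t\geq0$, consider the beliefs
\[\mu_{t,y}(\ud u)\propto\e^{uy-tB(u)}\mu(\ud u),\qquad y\in\mathcal Y_t:=\Bigl\{y:\int(1+|T(u)|)\e^{uy-tB(u)}\mu(\ud u)<\infty\Bigr\}.\]
The set $\mathcal Y_t$ is an interval. The mean of $T$ under $\mu_{t,y}$ is continuous in $y\in\mathcal Y_t$ by dominated convergence, and it is strictly increasing by the computation in \eqref{eq_mono}. Its range is an interval $\mathcal Z_t$. We denote the inverse map by $y(t,z)$ and write $\mu_{t,z}:=\mu_{t,y(t,z)}$ for $z\in\mathcal Z_t$. Then $K_{t,k}^T(z,\cdot)$ is the law $K_{\mu_{t,z}}$ for the experiment that reveals the sum of $k$ observations.

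\section{Convex order comparison and sequential simulation}\label{sec_main}
We begin with the exact criterion. It involves only the two beliefs and $T$.
\begin{theorem}\label{thm_criterion}
Let $\alpha$ and $\beta$ be beliefs with $z_\alpha=z_\beta=z$. The following are equivalent.
\begin{enumerate}[(i)]
\item $K_\alpha\leq_{\cx}K_\beta$ for every monotone experiment.
\item $K_\alpha\leq_{\cx}K_\beta$ for every monotone binary experiment.
\item For each $a\geq z$, some $\lambda\in[0,1]$ satisfies \eqref{eq_tail}; and for each $a\leq z$, some $\lambda\in[0,1]$ satisfies
\[\int_L(a-T)\,\ud\alpha\leq\lambda\int_L(a-T)\,\ud\beta\quad\text{for every lower set }L.\]
\end{enumerate}
If they hold and $a\geq z$, the smallest $\lambda\geq0$ in \eqref{eq_tail} is the smallest non-negative constant such that $C_\alpha(a)\leq\lambda C_\beta(a)$ for every monotone experiment.
\end{theorem}
\begin{proof}
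Lemma~\ref{lem_frozen} and reflection show that (iii) implies (i), and (i) clearly implies (ii). For the rest, fix $a\geq z$ and $\kappa\geq0$, and suppose that $C_\alpha(a)\leq\kappa C_\beta(a)$ for every monotone binary experiment. We claim that \eqref{eq_tail} holds for some $\lambda\in[0,\kappa]$. With $\kappa=1$ and reflection, the claim shows that (ii) implies (iii). Together with Lemma~\ref{lem_frozen}, it also gives the last assertion.

For a non-decreasing $q:S\to[0,1]$, define
\[\xi(q):=\int(T-a)q\,\ud\beta,\qquad\zeta(q):=\int(T-a)q\,\ud\alpha.\]
The points $(\xi(q),\zeta(q))$ form a convex set $\mathcal S\subseteq\R^2$ that contains the origin. Apply \eqref{eq_max} to the binary experiment with success probability $q$. Under $\beta$, the events $\{0\}$ and $\{0,1\}$ give non-positive values by \eqref{eq_cheb}, so $C_\beta(a)=\xi(q)^+$. Since $\zeta(q)\leq C_\alpha(a)$, the set $\mathcal S$ does not meet the open convex cone
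\[\mathcal O:=\{(\xi,\zeta):\zeta>\kappa\xi^+\}.\]
The origin lies in both $\mathcal S$ and $\overline{\mathcal O}$. Hence there is $(c_1,c_2)\neq0$ such that $c_1\xi+c_2\zeta$ is non-positive on $\mathcal S$ and non-negative on $\overline{\mathcal O}$. Evaluating at $(-1,0)$, $(0,1)$ and $(1,\kappa)$ gives $c_1\leq0$, $c_2\geq0$ and $c_1+\kappa c_2\geq0$. Thus $c_2>0$ and $\lambda:=-c_1/c_2\in[0,\kappa]$. We obtain $\zeta(q)\leq\lambda\xi(q)$ for all $q$, and the choice $q=\ind_U$ proves the claim.
\end{proof}

For unimodal ratios, Proposition~\ref{prop_tail} supplies the multipliers. It also allows the two means to differ.
\begin{theorem}\label{thm_unimodal}
Let $\alpha$ and $\beta$ be beliefs such that $\alpha=g\beta$ with $g$ unimodal. For every monotone experiment,
\begin{equation}\label{eq_icx}
C_\alpha(a)\leq C_\beta(a)+(z_\alpha-z_\beta)^+,\qquad a\in\R.
\end{equation}
If $z_\alpha=z_\beta=z$, then $K_\alpha\leq_{\cx}K_\beta$ and, more precisely,
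\begin{equation}\label{eq_factor}
C_\alpha(a)\leq\lambda^+(a)C_\beta(a)\quad(a\geq z),\qquad\check C_\alpha(a)\leq\lambda^-(a)\check C_\beta(a)\quad(a\leq z).
\end{equation}
\end{theorem}
\begin{proof}
For $a\geq z_\beta$, Proposition~\ref{prop_tail} and Lemma~\ref{lem_frozen} give
\[C_\alpha(a)\leq\lambda^+(a)C_\beta(a)+(z_\alpha-z_\beta)^+.\]
By reflection, $\check C_\alpha(a)\leq\lambda^-(a)\check C_\beta(a)+(z_\beta-z_\alpha)^+$ for $a\leq z_\beta$. These inequalities contain \eqref{eq_factor}. Since $\lambda^\pm\leq1$, the first gives \eqref{eq_icx} for $a\geq z_\beta$, and the second gives it for $a\leq z_\beta$ by parity.
\end{proof}

We now return to the exponential-family model. The next theorem contains Theorems~3.1 and~3.2 of \cite{BW}, without their level-curve and additional moment assumptions.
\begin{theorem}\label{thm_exp}
Let $0\leq m<n$ be real numbers, let $k\geq1$ be an integer, and let $z\in\mathcal Z_m\cap\mathcal Z_n$.
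\begin{enumerate}[(i)]
\item The comparison \eqref{main} holds. The bounds \eqref{eq_factor} hold with $\alpha=\mu_{n,z}$, $\beta=\mu_{m,z}$ and
\[g(u)\propto\exp\bigl\{(y(n,z)-y(m,z))u-(n-m)B(u)\bigr\}.\]
\item If $\mu$ is carried by two points, the two laws in \eqref{main} coincide. Otherwise,
\[\int|w-z|\,K_{m,k}^T(z,\ud w)>\int|w-z|\,K_{n,k}^T(z,\ud w).\]
\item For every $t\geq0$ and every convex $f:\R\to\R$, the function $\int f(w)K_{t,k}^T(\cdot,\ud w)$, with values in $(-\infty,\infty]$, is convex on all of $\mathcal Z_t$.
\end{enumerate}
\end{theorem}
\begin{proof}
The ratio $g$ is strictly log-concave on $N^\circ$, so (i) follows from Theorem~\ref{thm_unimodal}.

For (ii), if $\mu$ is carried by two points, then $z$ determines the belief and $\alpha=\beta$. In general, the two integrals are $2C_\beta(z)$ and $2C_\alpha(z)$. Suppose that they are equal. By \eqref{eq_mono}, $M_\alpha$ is strictly increasing on $G_\alpha$. Since $\bar P_\alpha$ is not a point mass, $C_\alpha(z)>0$. Let $A$ be an upper set attaining \eqref{eq_max} for $\alpha$ at $a=z$, and define $q(u):=P_u(A)$ on $N^\circ$. Neither $A$ nor its complement is null, because $C_\alpha(z)>0$. Hence $q'(u)=\Cov_u(\ind_A(Y),Y)>0$, where $Y$ is the observed sum. Define
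\[\Delta(c):=\int_{\{u>c\}}(T-z)(1-g)\,\ud\beta,\qquad c\in N^\circ.\]
We have $\int_U(T-z)\,\ud\beta\geq0$ for upper sets $U$, so Proposition~\ref{prop_tail} gives $\Delta\geq0$. The signed measure $(T-z)(1-g)\beta$ has total mass zero. Therefore, by \eqref{eq_max} and Fubini's theorem,
\[0=C_\beta(z)-C_\alpha(z)\geq\int(T-z)q(1-g)\,\ud\beta=\int_{N^\circ}\Delta(c)q'(c)\,\ud c.\]
Since $\Delta$ is right-continuous, it vanishes identically. It follows that $g=1$ $\beta$-a.e.\ on $\{T\neq z\}$. Both $\{T<z\}$ and $\{T>z\}$ have positive mass, while $g$ equals one at no more than two points. Thus the restrictions of $\beta$ to these sets are single atoms, at points $u_-<u_+$ with $g(u_\pm)=1$. The set $\{T=z\}$ lies in $(u_-,u_+)$, where $g>1$. Since $\int g\,\ud\beta=1$, this set is null. Hence $\beta$, and so $\mu$, is carried by two points.

For (iii), let $z_0=\theta z_1+(1-\theta)z_2$ with $z_1,z_2\in\mathcal Z_t$ and $\theta\in(0,1)$. Put $\gamma:=\theta\mu_{t,z_1}+(1-\theta)\mu_{t,z_2}$, so that $z_\gamma=z_0$. The density $\ud\gamma/\ud\mu_{t,z_0}$ is a positive combination of two exponentials, and its reciprocal is therefore unimodal. The right-hand side of \eqref{eq_max} is convex in the belief. Together with Theorem~\ref{thm_unimodal}, this gives
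\[K_{t,k}^T(z_0,\cdot)\leq_{\cx}K_\gamma\leq_{\cx}\theta K_{t,k}^T(z_1,\cdot)+(1-\theta)K_{t,k}^T(z_2,\cdot).\]
Integrating $f$ completes the proof.
\end{proof}

Theorem~\ref{thm_unimodal} places few restrictions on the future experiment. The past observations are a different matter: comparing arbitrary histories by their length is possible only in exponential families. In the next result the sample space is arbitrary and no monotone likelihood ratio is assumed. We write $\pi^{\mathbf x}$ for the posterior obtained from a prior $\pi$ and a history $\mathbf x$ of conditionally i.i.d.\ observations.
\begin{theorem}\label{thm_converse}
Suppose that $S$ has at least three points and that $T$ is strictly increasing. Let $P_u=p(u,\cdot)\rho$, $u\in S$, be distinct laws on a measurable space $\mathsf X$, with $0<p<\infty$ everywhere. The following are equivalent.
\begin{enumerate}[(i)]
\item For every prior $\pi$ with three support points, every $m\geq0$, and all histories $\mathbf x\in\mathsf X^m$ and $\mathbf x'\in\mathsf X^{m+1}$ with $z_{\pi^{\mathbf x}}=z_{\pi^{\mathbf x'}}$, one further observation gives $K_{\pi^{\mathbf x}}\geq_{\cx}K_{\pi^{\mathbf x'}}$.
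\item There are functions $h,s,b$ and a strictly increasing function $\eta$ such that
\[p(u,x)=h(x)\exp\{\eta(u)s(x)-b(u)\},\qquad u\in S,\ x\in\mathsf X.\]
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (ii). The statistic $s(X)$ is sufficient and defines a monotone experiment. We have $b=B\circ\eta$, where $B(r):=\log\int\e^{rs}h\,\ud\rho$ is convex. The ratio $\ud\pi^{\mathbf x'}/\ud\pi^{\mathbf x}$ is proportional to $\exp\{\eta(u)y-B(\eta(u))\}$ for some $y$, so it is unimodal in $u$. Theorem~\ref{thm_unimodal} gives (i).

Assume (i), and fix $u_1<u_2<u_3$ in $S$. We may take $T(u_2)=0$. Define
\[\ell(x):=\Bigl(\log\frac{p(u_1,x)}{p(u_2,x)},\ \log\frac{p(u_3,x)}{p(u_2,x)}\Bigr),\]
and let $\mathbb G\subseteq\R^2$ be the additive group generated by the differences $\ell(x')-\ell(x)$. We first show that $\mathbb G$ does not meet $(0,\infty)^2$.

Suppose that $\sum_{i=1}^r(\ell(x_i')-\ell(x_i))\in(0,\infty)^2$. Let $\mathbf x_j$ consist of $j$ copies of $(x_1,\ldots,x_r)$. Let $\mathbf x_j'$ consist of $j$ copies of $(x_1',\ldots,x_r')$ followed by one fixed observation. Let $R_j(u)$ be the likelihood of $\mathbf x_j'$ divided by that of $\mathbf x_j$, scaled so that $R_j(u_2)=1$. Then $R_j(u_1)\to\infty$ and $R_j(u_3)\to\infty$. For $\theta\in[0,1]$, define the beliefs
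\[\alpha_\theta:=\tfrac\theta2\delta_{u_1}+\tfrac12\delta_{u_2}+\tfrac{1-\theta}2\delta_{u_3},\qquad\beta_{j,\theta}\propto R_j^{-1}\alpha_\theta.\]
As $j\to\infty$, we have $\beta_{j,\theta}\to\delta_{u_2}$ uniformly in $\theta$. The mean $z_{\alpha_\theta}$ is affine in $\theta$, positive at $0$, and negative at $1$. Denote its zero by $\theta_*$. For large $j$, the intermediate value theorem gives $\theta_j\in(0,1)$ such that $\alpha_{\theta_j}$ and $\beta_{j,\theta_j}$ have the same mean $z_j$. Moreover, $z_j\to0$ and $\theta_j\to\theta_*$. Choose the prior $\pi_j$ proportional to $\beta_{j,\theta_j}$ divided by the likelihood of $\mathbf x_j$. Its posteriors after $\mathbf x_j$ and $\mathbf x_j'$ are $\beta_{j,\theta_j}$ and $\alpha_{\theta_j}$, respectively. By Jensen's inequality,
\[\int|w-z_j|\,K_{\beta_{j,\theta_j}}(\ud w)\leq\int|T-z_j|\,\ud\beta_{j,\theta_j}\longrightarrow0.\]
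On the other hand,
\begin{align*}
\int|w-z_j|\,K_{\alpha_{\theta_j}}(\ud w)&=\int\Bigl|\sum_{i=1}^3\alpha_{\theta_j}(\{u_i\})(T(u_i)-z_j)p(u_i,x)\Bigr|\rho(\ud x)\\
&\longrightarrow\frac{1-\theta_*}{2}\,T(u_3)\int|p(u_3,x)-p(u_1,x)|\,\rho(\ud x)>0.
\end{align*}
This contradicts (i) for large $j$.

A lattice of rank two meets $(0,\infty)^2$, so $\mathbb G$ lies on a line through the origin. Neither coordinate of $\ell$ is constant, because the laws are distinct. Since $\mathbb G=-\mathbb G$, the line has strictly negative slope. Let $L(u,v)$ denote the function $\log p(v,\cdot)-\log p(u,\cdot)$ modulo constants. We have shown that, for every triple $u_1<u_2<u_3$, $L(u_2,u_3)$ is a positive multiple of $L(u_1,u_2)\neq0$. So is their sum $L(u_1,u_3)$. Given pairs $u<v$ and $u'<v'$, moving one endpoint at a time shows that $L(u,v)$ and $L(u',v')$ are both positive multiples of $L(u\wedge u',v\vee v')$. Fix $u_0<v_0$ in $S$ and let $s:=\log p(v_0,\cdot)-\log p(u_0,\cdot)$. Then $L(u_0,u)=\eta(u)s$ modulo constants, with $\eta$ strictly increasing. This is (ii) with $h=p(u_0,\cdot)$.
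\end{proof}

We turn to the comparison of entire processes. Call a real-valued experiment \emph{admissible} if it has one of the following forms.
\begin{enumerate}
\item[(E)] $p(u,x)=\e^{ux-B(u)}$, where the base measure and $B$ may depend on the experiment.
\item[(B)] The experiment is binary, $q:S\to(0,1)$ is non-decreasing, and both $q$ and $1-q$ are log-concave.
\end{enumerate}
Both types are monotone. Type (B) includes probit responses, as well as Bernoulli trials parametrized by the success probability. Fix a countable menu $\mathcal M$ of admissible experiments, and write $x_{1:j}:=(x_1,\ldots,x_j)$. A \emph{design} is a sequence of Borel maps $\sigma_j:\R^{j-1}\to\mathcal M$. Given $\Theta$ and the past, $X_j$ is then an outcome of the experiment $\sigma_j(X_{1:j-1})$.

Call a pair of beliefs $(\alpha,\beta)$ \emph{matched} if $z_\alpha=z_\beta$ and $\alpha=g\beta$ with $g$ log-concave. A common observation usually destroys the equality of the means. The next lemma restores it by randomization, without losing log-concavity.
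\begin{lemma}\label{lem_step}
Let $(\alpha,\beta)$ be matched, and fix an admissible experiment. There is a coupling $\bar P_\alpha(\ud x')R(x',\ud x)$ of $\bar P_\alpha$ and $\bar P_\beta$ such that the pair
\[\Bigl(\alpha^{x'},\ \int\beta^xR(x',\ud x)\Bigr)\]
is matched for $\bar P_\alpha$-almost every $x'$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm_unimodal} and Strassen's theorem~\cite{St}, there are $Z'\sim K_\alpha$ and $Z\sim K_\beta$ with $\E[Z\vert Z']=Z'$. Given $(Z',Z)$, draw $X'$ and $X$ independently from the conditional laws $\bar P_\alpha(\,\cdot\,\vert M_\alpha=Z')$ and $\bar P_\beta(\,\cdot\,\vert M_\beta=Z)$. Then $X'\sim\bar P_\alpha$ and $X\sim\bar P_\beta$. Since $Z'=M_\alpha(X')$, and $X'$ is independent of $Z$ given $Z'$,
\[\E[M_\beta(X)\vert X']=\E[Z\vert Z']=M_\alpha(X').\]
Let $R$ be the conditional law of $X$ given $X'$, and write $\tilde\beta:=\int\beta^xR(x',\ud x)$. For almost every $x'$,
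\begin{equation}\label{eq_good}
x'\in G_\alpha,\qquad R(x',G_\beta)=1,\qquad\int|T|\,\ud\tilde\beta<\infty,\qquad z_{\tilde\beta}=M_\alpha(x').
\end{equation}
Fix such an $x'$. Then $\tilde\beta(\ud u)=p(u,x')\omega(u)\beta(\ud u)$, where
\[\omega(u):=\int\frac{p(u,x)}{p(u,x')}\,\frac{R(x',\ud x)}{\bar p_\beta(x)}\in(0,\infty]\]
is finite $\beta$-a.e. Consequently, with $1/\infty=0$,
\[\alpha^{x'}=\frac{g}{\bar p_\alpha(x')\,\omega}\,\tilde\beta.\]
It remains to show that $\omega$ is log-convex. In case (E), $\omega$ is a mixture of the functions $u\mapsto\e^{u(x-x')}$, and H\"older's inequality applies.

In case (B), take $x'=1$, and put $b:=\bar P_\beta(\{1\})$ and $r:=R(1,\{1\})$. By \eqref{eq_good} and the monotonicity of $M_\alpha$,
\[rM_\beta(1)+(1-r)M_\beta(0)=M_\alpha(1)\geq z_\beta=bM_\beta(1)+(1-b)M_\beta(0).\]
If $M_\beta(1)>M_\beta(0)$, this gives $r\geq b$. If $M_\beta(1)=M_\beta(0)$, then $Z$ is constant, $X$ is independent of $X'$, and $r=b$. Thus
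\[\omega=\frac{r-b}{b(1-b)}+\frac{1-r}{1-b}\cdot\frac1q\]
is a non-negative combination of log-convex functions, and hence is log-convex. The case $x'=0$ is symmetric, with $1-q$ in place of $q$.
\end{proof}

To iterate the lemma, we use the measurable form of Strassen's theorem \cite[Theorem~1.3]{LV}: if two probability kernels from a measurable space to $\R$ have finite first moments and are ordered in convex order at every point, then some probability kernel into $\R^2$ is a martingale coupling of them at every point.
\begin{theorem}\label{thm_sim}
Let $(\alpha,\beta)$ be matched, and let $(\sigma_j)$ be a design. There are Markov kernels $\Gamma_j$ from $\R^{j-1}\times\R$ to $\R$ with the following property. Let $\Theta\sim\beta$. At step $j$, observe an outcome $X_j$ of the experiment $\sigma_j(X'_{1:j-1})$, and draw $X_j'$ from $\Gamma_j(X'_{1:j-1},X_j;\cdot)$ by independent randomization. Then \eqref{eq_sim} holds, where the process on the right is generated by the prior $\alpha$ and the design $(\sigma_j)$.
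\end{theorem}
\begin{proof}
For a history $h\in\R^j$, let $\alpha_h$ be the posterior under the prior $\alpha$ and the given design. We construct the kernels recursively so that the following statements hold for every $j$.
\begin{enumerate}[(a)]
\item The law of $X'_{1:j}$ is that of the first $j$ observations under $\alpha$.
\item There is a version $\beta_h$ of the conditional law of $\Theta$ given $X'_{1:j}=h$ such that $(\alpha_h,\beta_h)$ is matched for all $h$ in a Borel set $H_j$ of full measure.
\end{enumerate}
For $j=0$, this is the hypothesis. Suppose that (a) and (b) hold for $j$. For $h\in H_j$, apply the construction in Lemma~\ref{lem_step} to $(\alpha_h,\beta_h)$ and the experiment $\sigma_{j+1}(h)$. The martingale coupling can be chosen measurably in $h$ by the result just quoted. The other steps of the construction are disintegrations on Borel spaces, which can also be chosen measurably in $h$. We obtain kernels $R_h$ and $\Gamma_{j+1}$ such that
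\[\bar P_{\alpha_h}(\ud x')R_h(x',\ud x)=\bar P_{\beta_h}(\ud x)\Gamma_{j+1}(h,x;\ud x').\]
For $h\notin H_j$, define $\Gamma_{j+1}$ to be a fixed law.

Given $X'_{1:j}=h\in H_j$, the triple $(\Theta,X_{j+1},X'_{j+1})$ has law
\[\bar P_{\beta_h}(\ud x)\,\beta_h^x(\ud u)\,\Gamma_{j+1}(h,x;\ud x')=\bar P_{\alpha_h}(\ud x')\,R_h(x',\ud x)\,\beta_h^x(\ud u).\]
Hence $X'_{j+1}$ has conditional law $\bar P_{\alpha_h}$, which proves (a) for $j+1$. The same formula shows that we may take $\beta_{(h,x')}=\int\beta_h^xR_h(x',\ud x)$. Let $H_{j+1}$ consist of the pairs $(h,x')$ with $h\in H_j$ for which \eqref{eq_good} holds. This set is Borel and has full measure, and the proof of Lemma~\ref{lem_step} gives (b) on it.

By (b), $\E[T(\Theta)\vert X'_{1:j}]=z_{\alpha_h}$ at $h=X'_{1:j}$, almost surely. Both posterior statistics in \eqref{eq_sim} are therefore the same function of the respective histories, and (a) completes the proof.
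\end{proof}

The coupling transfers decision rules directly. Let $v_j:\R\to\R$, $j\geq0$, be convex, let $c:\mathcal M\to\R$ be bounded, and define
\[V(\alpha):=\sup\E_\alpha\Bigl[v_\tau(\Pi^T_\tau)-\sum_{j=1}^\tau c\bigl(\sigma_j(X_{1:j-1})\bigr)\Bigr],\]
where the supremum is over designs and bounded stopping times.
\begin{corollary}\label{cor_stop}
If $(\alpha,\beta)$ is matched, then $V(\alpha)\leq V(\beta)$.
\end{corollary}
\begin{proof}
Fix a design and a bounded stopping rule for $\alpha$. Realize the kernels of Theorem~\ref{thm_sim} by an independent sequence $\xi$ of uniform variables, and let $\tau'$ be the given rule applied to $X'$. Write $\Pi_j':=\E[T(\Theta)\vert X'_{1:j}]$ and $\tilde\Pi_j:=\E[T(\Theta)\vert\xi,X_{1:j}]$. Then $\E[\tilde\Pi_j\vert X'_{1:j}]=\Pi_j'$. Jensen's inequality on each event $\{\tau'=j\}$ gives
\[\E[v_{\tau'}(\tilde\Pi_{\tau'})]\geq\E[v_{\tau'}(\Pi'_{\tau'})]=\E_\alpha[v_\tau(\Pi_\tau^T)].\]
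The expected sampling costs agree by \eqref{eq_sim}. For fixed $\xi$, the new procedure is a design with a bounded stopping rule under $\beta$, and $\tilde\Pi$ is its posterior statistic. Its expected gain is thus at most $V(\beta)$.
\end{proof}
\begin{remark}
The pair $(\mu_{n,z},\mu_{m,z})$ is matched for $m<n$. For this pair and i.i.d.\ sampling, the conclusion of Corollary~\ref{cor_stop} also follows by the backward induction in \cite{BW}, when the assumptions there hold at all relevant states. The corollary needs neither those assumptions nor a scalar Markov state. We do not claim that log-concavity is necessary for \eqref{eq_sim}, and we do not have an analogue of Theorem~\ref{thm_criterion} for the coupling.
\end{remark}

\section{Examples and continuous-time observations}\label{sec_eg}
\subsection{Discrete-time examples}
The first two examples concern the scope and sharpness of the bounds. The last two lie outside the setting of \cite{BW}.
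\begin{example}\label{eg_test}
Let $T=\ind_D$ with $D=S\cap(\theta_0,\infty)$, and let $\alpha(D)=\beta(D)=z\in(0,1)$. Then $K_\alpha\leq_{\cx}K_\beta$ for every monotone experiment if and only if
\begin{equation}\label{eq_conc}
\alpha(U)\leq\beta(U)\ \text{ for upper }U\subseteq D,\qquad\alpha(L)\leq\beta(L)\ \text{ for lower }L\subseteq S\setminus D.
\end{equation}
To see this, let $0<a<1$. The integral $\int_U(T-a)\,\ud(\alpha-\beta)$ equals $(1-a)(\alpha-\beta)(U)$ if $U\subseteq D$, and it equals $a(\alpha-\beta)(S\setminus U)$ if $U\supseteq D$. Hence \eqref{eq_tail} with $\lambda=1$ is equivalent to \eqref{eq_conc}, and so is its reflection. The choice $U=D$ excludes $\lambda<1$. For $a\notin(0,1)$, the relevant condition in Theorem~\ref{thm_criterion} holds with $\lambda=0$.

Condition \eqref{eq_conc} is the concentration property that Ekstr\"om and Wang prove along level curves in \cite[Theorem~4.1]{EW}. That property is therefore equivalent to the comparison of updates under all monotone experiments. The example also shows that unimodality is not necessary, since \eqref{eq_conc} allows mutually singular beliefs. Convex order between the laws of $T(\Theta)$ is not sufficient, since both laws are Bernoulli$(z)$.
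\end{example}

\begin{example}\label{eg_gauss}
Let the observations be normal with mean $\Theta$ and unit variance. For a Cauchy prior and $T=\ind_{(\theta_0,\infty)}$, we have $\mathcal Y_0=\{0\}$. The hypothesis of \cite[Theorem~3.1]{BW} then fails at $m=0$, while Theorem~\ref{thm_exp} gives a strict comparison at $z=\mu((\theta_0,\infty))$ for all $n$ and $k$.

Next, let $\mu$ be uniform on $\{-1,0,1\}$, and take $T(u)=u$ and $z=0$. By symmetry and \eqref{eq_max},
\[C_{\mu_{t,z}}(0)=\mu_{t,z}(\{1\})\max_A\bigl(P_1(A)-P_{-1}(A)\bigr).\]
The ratio of the values at $t=n$ and $t=m$ is $g(1)=\lambda^+(0)<1$. Thus the factor in \eqref{eq_factor} is attained for every $m<n$ and every $k$.
\end{example}

\begin{example}\label{eg_loc}
Let $X_i=\Theta+\xi_i$, where the $\xi_i$ are i.i.d., independent of $\Theta$, and have a positive log-concave density $f$. Write $\mathcal F_n:=\sigma(X_1,\ldots,X_n)$. The likelihood $f(x-u)$ satisfies (M1). The ratio of the posteriors at times $n>m$ is proportional to $\prod_{i=m+1}^nf(X_i-u)$, which is log-concave in $u$. For every prior under which $T$ is integrable, \eqref{eq_icx} therefore gives
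\[\E\bigl[(\Pi_{n+k}^T-a)^+\vert\mathcal F_n\bigr]\leq\E\bigl[(\Pi_{m+k}^T-a)^+\vert\mathcal F_m\bigr]+(\Pi_n^T-\Pi_m^T)^+\quad\text{a.s.}\]
In particular, whenever the statistic returns to an earlier level, the later update is smaller in convex order. For Laplace noise, which does not give an exponential family, Theorem~\ref{thm_converse} shows that this can fail if the longer history does not extend the shorter one.
\end{example}

\begin{example}\label{eg_bandit}
Consider a finite-horizon bandit with independent arms, integrable rewards, and an arbitrary non-negative discount sequence. Suppose that each pull of the first arm performs a fixed admissible experiment and pays a function of its outcome with conditional mean $T(\Theta)$. If $(\alpha,\beta)$ is matched, then the value with prior $\beta$ on this arm is at least the value with prior $\alpha$.

Indeed, take any policy for $\alpha$ and, under $\beta$, supply it with the reports $X_j'$ in place of the outcomes of the first arm. The event that the $(j+1)$st pull of this arm occurs at a given stage is determined by $X'_{1:j}$ and the outcomes of the other arms, which are independent of $(\Theta,X,X')$. On this event, the conditional expected reward is $\E[T(\Theta)\vert X'_{1:j}]$. By \eqref{eq_sim}, the expected reward at every stage is the same as under $\alpha$. This extends the comparisons in \cite[Theorems~1--3]{Yu} to two arbitrary relatively log-concave priors in any one-parameter exponential family. It is new even for normal arms when neither prior is normal.
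\end{example}

\subsection{L\'evy observations}
Suppose that the exponential family contains an infinitely divisible law. As in \cite[Section~4.2]{BW}, let $L$ be, given $\Theta=u$, the L\'evy process whose value at time one has law $\e^{ux-B(u)}\nu(\ud x)$. The posterior at time $t$ is $\mu_{t,L_t}$. An increment of length $h>0$ has likelihood $\e^{ux-hB(u)}$ with respect to a measure that does not depend on $u$, so it is an experiment of type (E). The proof of Theorem~\ref{thm_exp} applies unchanged with $h$ in place of $k$. This gives the conclusions of \cite[Proposition~4.1]{BW} without the compactness and additional moment conditions, together with strictness and the bounds \eqref{eq_factor}.

As an application, consider estimating $T(\Theta)$ under quadratic loss, at a cost $c>0$ per unit time. Start from $\mu_{t,z}$, assume that $T$ is square integrable, and let $\Pi_r$ be the posterior statistic after $r$ further units of time. Stopping at $\tau$ has risk $\int T^2\,\ud\mu_{t,z}-\E[\Pi_\tau^2-c\tau]$. The largest reduction in risk that sampling can achieve is therefore
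\[W(t,z):=\sup_\tau\E[\Pi_\tau^2-c\tau]-z^2,\]
where $\tau$ ranges over bounded stopping times. Let $W_h$ be the same quantity with $\tau$ restricted to multiples of $h$. By the Markov property of $(r,L_r)$, only the values of $L$ on this grid matter for $W_h$. Corollary~\ref{cor_stop}, with $v_j(w)=w^2$, gives $W_h(m,z)\geq W_h(n,z)$ for $m<n$ and $z\in\mathcal Z_m\cap\mathcal Z_n$. Since $\Pi^2$ is a submartingale, rounding a stopping time up to the grid loses at most $ch$. Thus $W_h\leq W\leq W_h+ch$, and letting $h\downarrow0$ gives
\[W(m,z)\geq W(n,z).\]
Hence the stopping region $\{W=0\}$ grows with time. For Brownian observations and $T(u)=u$, this is the time monotonicity established in \cite{EKV}. Here it holds for every L\'evy model of the above form and every non-decreasing square-integrable $T$.

\end{document}
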